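\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\Qb{\overline{\mathbb Q}}
\def\cO{\mathcal O}\def\cI{\mathcal I}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\cH{\mathcal H}\def\cA{\mathcal A}\def\cX{\mathcal X}
\def\Ext{\mathrm{Ext}}\def\Sym{\mathrm{Sym}}\def\Nm{\mathrm N}
\def\psum{\sideset{}{'}\sum}

\title{\bf Algebraicity of Critical Multiple Dedekind Zeta Values\\ in Unit Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multiple Dedekind zeta values that do not depend on a choice of cones. They are sums, modulo units, of products of critical Hecke characters evaluated at linear forms. For every number field of unit rank one that has critical characters, and in every depth, we prove that these sums are algebraic multiples of the periods known from depth one. This extends to arbitrary depth the theorems of Shimura for quartic CM fields, of Ito for quadratic extensions of imaginary quadratic fields, and of Klingen and Siegel for real quadratic fields. We also prove that the corresponding multiple Eisenstein series over a real quadratic field are Hilbert modular forms with rational Fourier coefficients, after an explicit normalization. The proofs realize each sum as the growth rate of a sequence of multiple elliptic Dedekind sums. Coherent cohomology shows that this sequence, once a denominator is cleared, satisfies a linear recurrence.
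\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Euler's theorem that $\zeta(2k)\in\Q\pi^{2k}$ has been extended in two directions. In the first, the field stays $\Q$ and the number of summation variables, called the depth, grows. The basic example is Mordell's formula \cite{Mo}
\[
\sum_{a,b>0}\frac1{a^2b^2(a+b)^2}=\frac{\pi^6}{2835}.
\]
Witten, Zagier and Szenes \cite{Wi,Za,Sz} proved such statements for sums, over a whole lattice, of the reciprocal of a product of rational linear forms.

In the second direction, the depth stays one and the field grows. Critical values of Hecke $L$-functions are algebraic multiples of powers of $\pi$ for totally real fields, by Klingen and Siegel \cite{Si}. For totally complex fields they are algebraic multiples of CM periods. This is due to Damerell \cite{Da} and Shimura \cite{S1} for CM fields and to Ito \cite{It} for quadratic extensions of imaginary quadratic fields. See Colmez \cite{Co} and Bergeron, Charollois and Garc\'ia \cite{BCG} for higher extensions, and Kings and Sprang \cite{KS} for the general case.

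Several definitions combine the two directions. Masri \cite{Ma} orders ideals by their norms. Goncharov \cite{G1,G2} constructs multiple Hecke $L$-values of imaginary quadratic fields as periods, and asks for a similar theory over any number field. Ai \cite{Ai} proposes a definition by Hecke integrals. Horozov \cite{H1} sums products of norms of $\alpha_1,\ \alpha_1+\alpha_2,\dots$ with each $\alpha_j$ in a Shintani cone. He relates these sums to multiple Eisenstein series and conjectures that they are periods (see also \cite{H2,H3}). To our knowledge, the literature contains no analogue of the above algebraicity theorems in arbitrary depth for a field with infinitely many units.

We prove such theorems for Horozov's sums with the cones removed, so that the variables run over a whole lattice modulo the diagonal action of the units. Here is the case that is simplest to write down. Let $K$ be a real quadratic field with its two embeddings $\sigma_1,\sigma_2$, or a quartic field with a CM type $\{\sigma_1,\sigma_2\}$, possibly lifted from an imaginary quadratic subfield. Put $\mathrm n(\alpha)=\sigma_1(\alpha)\sigma_2(\alpha)$, and let $U$ be a group of units of finite index on which $\mathrm n=1$. For integers $k_j,l_j\ge2$ with total sum $w$, consider
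\begin{equation}\label{eq intro}
\psum_{(\alpha_1,\dots,\alpha_m)\in\cO_K^m/U}\ \prod_{j=1}^m
\frac1{\mathrm n(\alpha_j)^{k_j}\ \mathrm n(\alpha_1+\dots+\alpha_j)^{l_j}},
\end{equation}
omitting the terms with a zero denominator. We prove the following.
\begin{enumerate}
\item If $K$ is quartic, with CM periods $\Omega_1,\Omega_2$, then \eqref{eq intro} lies in $\Qb\,(\Omega_1\Omega_2)^w$.
\item If $K$ is real quadratic of discriminant $D$, then \eqref{eq intro} lies in $\Q\sqrt D\,\pi^{2w}$.
\item If $K$ is real quadratic and $\cO_K$ is replaced by $\cO_K\tau+\cO_K$, then \eqref{eq intro} is a Hilbert modular form in $\tau$, and all its Fourier coefficients lie in $\Q\sqrt D\,\pi^{2w}$.
\end{enumerate}
In particular, these numbers are periods. The general statements, Theorems \ref{thm main} and \ref{thm Hilbert}, allow other integral linear forms, congruence conditions and non-holomorphic critical characters.

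The usual methods do not apply directly. In depth at least two, a fundamental domain for the units consists of infinitely many products of Shintani cones. Moreover, the identity $\frac1{ab}=\frac1{a(a+b)}+\frac1{b(a+b)}$, which reduces the depth over $\Q$, fails for norms. Our main new tool is Theorem \ref{thm tame}. It says that multiple elliptic Dedekind sums along the powers $\gamma^n$ of a matrix are governed by finite-dimensional representations of $\gamma$. The zeta value is the coefficient of $n$ in their asymptotics, and so it can be read off by linear algebra.

\medskip\noindent{\bf Structure of the paper:}

Section \ref{sec examples} gives examples and illustrates the method in depth one. Section \ref{sec tools} contains a lattice point estimate (Proposition \ref{prop tail}) and the theorem on Dedekind sums. In Section \ref{sec values} we combine them to prove a limit formula and an algebraicity theorem for elliptic curves, and we settle the quadratic extensions of imaginary quadratic fields. In Section \ref{sec special} we pass to Hilbert modular forms, real quadratic fields and quartic CM fields. The last Subsection lists what we do not prove.

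\section{Examples}\label{sec examples}
The discussion in this Section is motivation. The proofs begin in Section \ref{sec tools}.

\subsection{Classical cases}
{\bf Example 1.} For a number field $F$ and $x\in F-\{0,1\}$, put
\[
h(x)=\frac{|\Nm(x(1-x))|}{\Nm(x\cO_F+\cO_F)^3},\qquad Z_F(s)=\sum_{x\neq0,1}h(x)^{-s}.
\]
If $x=a/c$ and $a+b=c$ with coprime integers of $F$, then $h(x)=|\Nm(abc)|$. Thus $Z_F$ is the Dirichlet series of $abc$-triples. Its first coefficient counts the solutions of the unit equation $u+v=1$. Mordell's formula says that $Z_\Q(2)=1$.

\subsection{Sums over $\Q(\sqrt5)$}
{\bf Example 2.} For $F=\Q(\sqrt5)$ the series begins
\[
Z_F(s)=6+\frac{15}{4^s}+\frac{12}{5^s}+\frac6{9^s}+\frac{12}{11^s}+\cdots.
\]
Corollary \ref{cor abc} shows that $Z_F(2k)$ is rational for every real quadratic $F$ and every $k\ge1$. A numerical summation gives $Z_{\Q(\sqrt5)}(2)\approx7.776$, which suggests the value $521/67$. We do not prove this identification.

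\medskip\noindent{\bf Example 3.} Let $F_n$ be the Fibonacci numbers. One has (see Haase and Nagel \cite{HN})
\[
\sum_{j=1}^{F_n-1}\frac1{\sin^2(\pi j/F_n)\,\sin^2(\pi jF_{n-1}/F_n)}
=\frac{4n}{75}F_{2n}-\frac{17}{225}F_n^2-(-1)^n\frac2{15}-\frac19 .
\]
The large terms on the left come from lattice points $(y,z)$ with $z\equiv F_{n-1}y \bmod F_n$. For them $|yz|$ is close to $F_n|\Nm(\alpha)|/\sqrt5$ with $\alpha$ an integer of $\Q(\sqrt5)$, and each ideal $(\alpha)$ occurs about $2n$ times. So the left side is asymptotic to $10nF_n^2\,\zeta_{\Q(\sqrt5)}(2)/\pi^4$. Comparing the coefficients of $n$ gives $\zeta_{\Q(\sqrt5)}(2)=2\pi^4/(75\sqrt5)$.

Our proof has the same two halves: an asymptotic formula and a linear recurrence. We work in any depth, with elliptic functions in place of trigonometric ones.

\section{Arithmetic and geometric tools}\label{sec tools}
Fix a lattice $L\subset\C$. Put $E=\C/L$ and $R=\{r\in\C\mid rL\subset L\}$. Fix $\gamma\in SL_2(R)$ with eigenvalues $\lambda^{\pm1}$, where $|\lambda|>1$. We assume that the group $\Gamma\subset\C^\times$ generated by $\lambda$ and $\bar\lambda$ is torsion-free. This holds after replacing $\gamma$ by a power.

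Let $(c_n,d_n)$ be the bottom row of $\gamma^n$. The units of $R$ have absolute value one, so $c_1\ne0$. Hence
\[
c_n=c_1\frac{\lambda^n-\lambda^{-n}}{\lambda-\lambda^{-1}}\neq0\qquad(n\ne0).
\]
Let $z$ be the second coordinate on $\C^2$. Write $z=z_1+z_2$ with linear forms satisfying $z_1\circ\gamma=\lambda z_1$ and $z_2\circ\gamma=\lambda^{-1}z_2$. Both are non-zero, since $c_1\neq0$. We apply $\gamma,z,z_1,z_2$ componentwise to $(\C^2)^m=\C^m\times\C^m$.

\subsection{Linear forms and lattice points}
\begin{definition}\label{def adm}
A list $\ell_1,\dots,\ell_w$ of non-zero linear forms $\Z^m\to\Z$, with repetitions allowed, is \emph{admissible} if it generates $\mathrm{Hom}(\Z^m,\Z)$ and
\begin{equation}\label{eq adm}
\#\{j\mid \ell_j|_V\ne0\}>2\dim V\quad\text{for every non-zero subspace }V\subset\Q^m .
\end{equation}
For a partition of $\{1,\dots,w\}$ into non-empty sets $I,J$, put
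\[
V_{I,J}=\bigcap_{i\in I}\ker\ell_i+\bigcap_{j\in J}\ker\ell_j\subset\Q^m .
\]
If $M$ is a $\Q$-vector space, a vector $x\in M^m$ is \emph{degenerate} if it lies in some $V_{I,J}\otimes M$. A prime on a sum means that degenerate vectors are omitted.
\end{definition}

Taking $I=\{j\}$ shows that $x$ is degenerate if $\ell_j(x)=0$. An injective $\Q$-linear map $M\to M'$ preserves both degeneracy and non-degeneracy.

\medskip\noindent{\bf Examples:} 4. A generating list in which every form occurs at least three times is admissible.

5. For $m\ge2$, take the forms $x_j$ and $x_1+\dots+x_j$, each at least twice. These forms still span when any one of them is removed. So at least $\dim V+1$ distinct forms are non-zero on $V$, and the list is admissible. Any partition either separates two copies of a form or splits one of the triples $x_1+\dots+x_{j-1},\ x_j,\ x_1+\dots+x_j$. Hence $x$ is degenerate only if one of the forms vanishes at $x$. This is the case \eqref{eq intro}.

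6. For the forms $x_1,x_2,x_3,x_1+x_2+x_3$, the vectors $(u,-u,1)$ are degenerate. They have to be omitted, since infinitely many units $u$ would give equal terms.

\medskip
From now on the list is admissible. In this Subsection, $\Lambda=N_0^{-1}L^2$ for a fixed positive integer $N_0$. Implied constants never depend on $n$.

\begin{lemma}\label{lem box}
There is $\kappa>0$, at most the length of a shortest non-zero element of $N_0^{-1}L$, with the following property. Let $n\ge1$, let $r,r'\ge\kappa$, and put $\nu=rr'/|\lambda|^n$. Consider the box
\[
\{v\in\Lambda\mid |z(v)|\le r,\ |z(\gamma^nv)|\le r'\}.
\]
(a) If $\nu\le\kappa^2$, the box contains only $0$.

\noindent(b) If $\nu\ge\kappa^2$, it has $O(\nu^2)$ elements, and they satisfy $z_1(v)z_2(v)=O(\nu^2)$.
\end{lemma}
\begin{proof}
Put $M=|\lambda|^n$. Solving for $z_1,z_2$ gives $|z_1(v)|\ll(r'+r/M)/M$ and $|z_2(v)|\ll r+r'/M$. Since $r/M$ and $r'/M$ are at most $\nu/\kappa$, we get
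\[
|z_1(v)z_2(v)|\le C_0(\nu+\nu^2/\kappa^2),
\]
where $C_0$ depends only on $\lambda$. On the other hand, $|z_1z_2|$ is bounded below on $\Lambda-\{0\}$. Indeed, a vector on which it is small can be moved close to $0$ by a power of $\gamma$. This proves (a) for small $\kappa$, and also the last claim of (b).

For the count, choose $r_0\in[\kappa,r]$ and $r_0'\in[\kappa,r']$ with $r_0r_0'=\kappa^2M$. Cover the box by $O((rr'/r_0r_0')^2)$ polydiscs of radii $r_0/2$ and $r_0'/2$. By (a), each of them contains at most one point of $\Lambda$.
\end{proof}

Put $\nu_n(v)=|z(v)\,z(\gamma^nv)|/|\lambda|^n$. For $v\in\Lambda$ the Lemma shows that $\nu_n(v)$ is either $0$ or greater than $\kappa^2$. Let $\cX_n$ be the set of non-degenerate $x\in\Lambda^m$ with $\nu_n(\ell_jx)\ne0$ for all $j$, and put $H_n(x)=\max_j\nu_n(\ell_jx)$.

\begin{proposition}\label{prop tail}
For $n\ge1$ and $T\ge\kappa^2$,
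\[
\sum_{x\in\cX_n,\ H_n(x)>T}\ \prod_{j=1}^w\nu_n(\ell_jx)^{-1}\ll n\,T^{-1/2}.
\]
\end{proposition}
\begin{proof}
Write $M=|\lambda|^n$, $H=H_n(x)$, $\nu_j=\nu_n(\ell_jx)$ and $r_j=|z(\ell_jx)|$. Then $\kappa\le r_j\le HM/\kappa$.

Step 1. \emph{We have $\max r_j/\min r_j\le(CH)^w$ for a constant $C$.}
Fix a basis of the integral relations $\sum a_j\ell_j=0$. Let $C_1\geq1$ bound $\sum|a_j|$ on this basis, and put $C=C_1^2/\kappa^2$. If the claim fails, there is a partition with $\min_Ir_i>CH\max_Jr_j$. For a relation in the basis, put
\[
v=\sum_{i\in I}a_i\ell_i(x)=-\sum_{j\in J}a_j\ell_j(x).
\]
The second expression gives $|z(v)|\le C_1\max_Jr_j$. The first gives $|z(\gamma^nv)|\le C_1HM/\min_Ir_i$. Both bounds are at least $\kappa$, and their product is at most $\kappa^2M$. So $v=0$ by Lemma \ref{lem box}(a).

Thus the vector $(\ell_i(x))_{i\in I}$, extended by zeros, satisfies all the relations. It therefore equals $(\ell_j(x'))_j$ for some $x'$. Now $x'$ is killed by the forms in $J$, and $x-x'$ by those in $I$. So $x$ is degenerate, which is a contradiction.

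Step 2. \emph{Counting.} Consider the $x$ with $2^h\le H/\kappa^2<2^{h+1}$, where $h\ge0$. Sort them into classes by the integer parts of all $\log_2\nu_j$ and $\log_2r_j$. By Step 1 there are $O(n(h+1)^{2w})$ classes.

Fix a class, round each $\nu_j$ down to a power of $2$, and renumber so that $\nu_1\le\dots\le\nu_w$. Let $B$ be the set of $j$ for which $\ell_j$ is not in the span of the preceding forms. The values $\ell_j(x)$ with $j\in B$ determine $x$. By Lemma \ref{lem box}(b), the class has $O(\prod_B\nu_j^2)$ elements.

Let $m_i$ be the number of $j\in B$ with $j\ge i$. This is the dimension of $\bigcap_{j<i}\ker\ell_j$. Hence $w-i+1\ge2m_i+1$, by \eqref{eq adm} if $m_i>0$ and trivially otherwise. The class therefore contributes at most a constant times
\[
\prod_{j\in B}\nu_j^2\prod_{j=1}^w\nu_j^{-1}
=\nu_1^{2m-w}\prod_{i=2}^w\Big(\frac{\nu_i}{\nu_{i-1}}\Big)^{2m_i-(w-i+1)}\ll\nu_w^{-1}\ll2^{-h}.
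\]
Summing over the classes and over $h$ proves the Proposition.
\end{proof}

\subsection{Tame sequences}
An \emph{exponential polynomial} is a sequence $\sum_\mu p_\mu(n)\mu^n$, with finitely many distinct $\mu\in\C^\times$ and with complex polynomials $p_\mu$. We regard an element $v=\sum v(\mu)[\mu]$ of the integral domain $\C[\Gamma]$ as the sequence $v_n=\sum v(\mu)\mu^n$. The entries of $\gamma^n$ and their complex conjugates lie in $\C[\Gamma]$.

\begin{definition}
A sequence $(a_n)_{n\in\Z-\{0\}}$ is \emph{tame} if there are a non-zero $v\in\C[\Gamma]$ and $n_0\ge1$ such that $v_na_n$ agrees with an exponential polynomial on the non-zero multiples of $n_0$.
\end{definition}
Tame sequences form a $\C[\Gamma]$-module. If $v\ne0$ and $(v_na_n)$ is tame, then so is $(a_n)$. The next Lemma lets a discontinuous automorphism of $\C$ pass through a limit.

\begin{lemma}\label{lem limit}
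Let $(a_n)$ be tame, with $a_n/n\to a_+$ as $n\to+\infty$. Let $\iota$ be a field automorphism of $\C$ that fixes every $a_n$.

(a) If $\iota$ fixes every element of $\Gamma$, then $\iota(a_+)=a_+$.

(b) If $\iota$ inverts every element of $\Gamma$, and $a_n/n\to a_-$ as $n\to-\infty$, then $\iota(a_+)=a_-$.
\end{lemma}
\begin{proof}
Passing to the sequence $a_{n_0n}$, we may assume that
\begin{equation}\label{eq pres}
v_na_n=\sum_\mu p_\mu(n)\mu^n\qquad(n\neq0).
\end{equation}
Here $v$ is still non-zero, because $\Gamma$ is torsion-free.

If an exponential polynomial is $o(n)$, then its term with $\mu=1$ is constant. To see this, let $\Sigma$ be the shift operator, and apply a high power of $\Sigma-\mu$ for each $\mu\ne1$ that occurs. This kills the other terms and preserves both the bound and the degree of $p_1$.

Let $\mu_0$ have maximal absolute value among the $\mu$ with $v(\mu)\ne0$. Then $\mu_0^{-n}v_n(a_n-a_+n)$ is an exponential polynomial, and it is $o(n)$. Hence
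\[
a_+=p_{\mu_0}'(0)/v(\mu_0).
\]
The same formula gives $a_-$ when $\mu_0$ has minimal absolute value. These formulas hold for every presentation \eqref{eq pres}. Applying $\iota$ to \eqref{eq pres} gives another presentation of the same sequence. In it, $\iota(\mu_0)$ has maximal absolute value in case (a), and minimal absolute value in case (b).
\end{proof}

\subsection{Multiple elliptic Dedekind sums}
Let $\wp,\zeta,g_2,g_3$ be the Weierstrass functions and invariants of $L$, and let $\pi A$ be the area of $E$. The quasi-period map of $\zeta$, extended $\R$-linearly, has the form $\eta(t)=s_2t+\bar t/A$ (see \cite{We}).

The universal vector extension of $E$ is the commutative algebraic group
\[
E^\natural=\C^2/\{(l,\eta(l))\mid l\in L\},
\]
with coordinates $(t,u)$ (see \cite[Appendix C]{Ka}). It is an extension of $E$ by the additive group. In the coordinates $(t,u-s_2t)$, an element $r\in R$ acts by $(r,\bar r)$. The ring of functions that are regular outside the fibre over $0$ is
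\[
\cA=\C[\wp,\wp',e_1],\qquad e_1=\zeta(t)-u .
\]
The homomorphism $t\mapsto(t,\eta(t))$ identifies the torsion points of $E$ with those of $E^\natural$. Through it we regard elements of $\cA$ as functions on $E-\{0\}$, and we give them the value $0$ at the origin. Let $\delta$ be the characteristic function of the origin.

\begin{definition}
A function on the torsion points of $E^m$ is \emph{elementary} if it is a linear combination of products $\prod_if_i(\mu_i(t)+\tau_i)$. Here each $\mu_i$ is an integral linear form, each $\tau_i$ is a torsion point, and each $f_i$ lies in $\cA$ or equals $\delta$. Put
\[
\psi_n(t,t')=(t',0)-\gamma^{-n}(t,0)=(t'-d_nt,\ c_nt).
\]
For elementary $P,Q$, a torsion point $\xi\in E^m\times E^m$ fixed by $\gamma$, and $n\ne0$, the \emph{multiple elliptic Dedekind sum} is the finite sum
\[
D_n(P,Q;\xi)=\sum_{t,t'\in E^m,\ \psi_n(t,t')=\xi}P(t)Q(t').
\]
\end{definition}
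For $m=1$ and $P=Q=e_1$ this is Sczech's sum \cite{Sc}, up to a factor $c_n$.

\begin{theorem}\label{thm tame}
The sequence $D_n(P,Q;\xi)$ is tame.
\end{theorem}

We shall write the sum as an intersection number of subvarieties carrying meromorphic sections, as in the polar homology of Khesin and Rosly \cite{KR}. In depth one, coherent cohomology of abelian varieties with an action of units is the basis of \cite{KS}. The point here is that the subvarieties move with $n$, while their polar loci stay in a fixed $\gamma$-invariant closed set.

\begin{proof}
We use induction on $m$. For $m=0$ the sequence is constant. The inductive step has six parts.

\smallskip
Step 1. \emph{The Theorem holds if $P$ or $Q$ is supported on a finite union of sets $\{\mu(t)+\tau=0\}$ with $\mu\ne0$.}
By inclusion and exclusion, we may assume that there is only one such set. After a change of basis of $\Z^m$, which commutes with $\gamma$, it is a finite union of sets $\{t_m=\tau\}$. Again we may assume that there is only one.

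Restrict to the $n$ for which $\gamma^n$ fixes $(\tau,0)$. If $t_m=\tau$, the last component of $\psi_n(t,t')=\xi$ reads $(t_m'-\tau,0)=\xi_m$. If $t'_m=\tau$, it reads $(\tau-t_m,0)=\xi_m$. Neither condition depends on $n$. So $D_n$ is zero or a Dedekind sum in $m-1$ variables.

\smallskip
Step 2. \emph{Moving $\xi$.}
By Step 1, we may assume that $P$ and $Q$ are products of factors $f_i(\mu_i(t)+\tau_i)$ with $f_i\in\cA$ and $\mu_i\ne0$. Below, $i$ runs over the factors of both. Now $P$ and $Q$ come from rational functions on $(E^\natural)^m$. These are polynomials of degree at most some $e$ on the fibres over $E^m$. They are regular over the complement of $\bigcup B_i$, where $B_i\subset E^m$ is the kernel of a suitable non-zero multiple of $\mu_i$.

Put $X=E^m\times E^m$ and $X^\natural=(E^\natural)^m\times(E^\natural)^m$. The map $\psi_n$ is an isogeny of $X^\natural$. So
\[
T_n(s)=\sum_{\psi_n(t,t')=s}P(t)Q(t')
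\]
is a rational function of $s\in X^\natural$. Let $S$ be the local ring of $X^\natural$ at $\xi$, let $\mathfrak m$ be its maximal ideal, and let $\mathbb F$ be its field of fractions. In Steps 3 and 4 we work over $\mathbb F$, and $s\in X^\natural(\mathbb F)$ is the generic point.

\smallskip
Step 3. \emph{$T_n$ is a sum over an intersection in $X$.}
Let $\cW$ be the vector bundle on $X$ of functions on $X^\natural$ that are affine on the fibres. It is an extension of $\cO_X^{2m}$ by $\cO_X$, so $\bigwedge^{2m+1}\cW=\cO_X$. Both $\gamma$ and the translations of $X^\natural$ act on $\cW$. Put
\[
\cV=\Sym^e\big({\textstyle\bigwedge^{m+1}}\cW\big)\otimes\Sym^e\big({\textstyle\bigwedge^m}\cW\big).
\]
By the wedge product, the first factor consists of the forms of degree $e$ on $\bigwedge^m\cW$. So $\cV$ has a bilinear pairing with $\langle\Pi\otimes a^e,\Pi'\otimes a'^e\rangle=\Pi(a')\,\Pi'(a)$.

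Let $Y=E^m\times0$. Over $Y$, the subvariety $Y^\natural=(E^\natural)^m\times0$ is cut out by the $m$ components of the second projection. These are sections of $\cW|_Y$. Let $a$ be their wedge product. The map $p\mapsto p\wedge a$ embeds the fibrewise affine functions on $Y^\natural$ into $\bigwedge^{m+1}\cW|_Y$. Its $e$-th symmetric power takes $P$ to a rational section $\Pi$. Put $\widetilde P=\Pi\otimes a^e$, and define $\widetilde Q$ in the same way.

Let $(Y_n,a_n,\widetilde P_n)$ be the pull-back of $(Y,a,\widetilde P)$ by $\gamma^n$. Let $(Y',a',\widetilde Q')$ be the pull-back of $(Y,a,\widetilde Q)$ by $x\mapsto x+s$. A solution of $\psi_n(t,t')=s$ gives the point
\[
x=\gamma^{-n}(t,0)=(t',0)-s\in X^\natural .
\]
Since $\bar c_n\neq0$, these points project bijectively to the geometric points of $Y_n\cap Y'$. If $p$ is an affine function on the fibre through $x$, then $p-p(x)$ is a linear combination of the $2m$ factors of $a_n$ and $a'$. Hence
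\[
p\wedge a_n\wedge a'=p(x)\,(1\wedge a_n\wedge a')=\pm\bar c_n^{\,m}p(x).
\]
Therefore, with a sign that does not depend on $n$,
\begin{equation}\label{eq inter}
\sum_{Y_n\cap Y'}\langle\widetilde P_n,\widetilde Q'\rangle=\pm\bar c_n^{\,2me}\,T_n(s).
\end{equation}

Step 4. \emph{The intersection is a matrix coefficient.}
Put $Z=\bigcup B_i\times B_i\subset X$. It is stable under $\gamma$, because each $B_i$ is an $R$-module. Let $\cI$ be a power of the ideal sheaf of $Z$, so high that multiplication by $\widetilde P$ and by $\widetilde Q$ defines morphisms $\cI\to\cV|_Y$. On $X\times\mathrm{Spec}\,S$, let $\cI'$ be the pull-back of $\cI$ by $(x,s)\mapsto x+s$. Define
\[
\cH=\Ext^m_{X\times\mathrm{Spec}\,S}(\cI,\cI'\otimes\cV).
\]
Since $X$ is proper, $\cH$ is a finitely generated $S$-module. By flat base change, $\cH\otimes\mathbb F$ is the same Ext group on $X_{\mathbb F}$. The map $(x,s)\mapsto(\gamma x,\gamma s)$ preserves $\cI$, $\cI'$ and $\cV$. So it induces a semilinear automorphism $\gamma^*$ of $\cH$.

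The set of differences $Y-Z=\bigcup E^m\times B_i$ is a proper closed subset of $X$, and so is its image under $\gamma^{-n}$. As $s$ is generic, it follows that
\begin{equation}\label{eq disjoint}
\cI'=\cO\ \text{ near }Y_n,\qquad \cI=\cO\ \text{ near }Y'.
\end{equation}

The subvariety $Y_n$ is the fibre over $0$ of $z\circ\gamma^n:X\to E^m$. This trivializes its normal bundle and gives a fundamental class in $\Ext^m(\cO_{Y_n},\cO)$. By \eqref{eq disjoint}, this class defines a morphism $\cV|_{Y_n}\to\cI'\otimes\cV[m]$ in the derived category. Composing it with $\widetilde P_n:\cI\to\cV|_{Y_n}$ gives $\mathbf u_n\in\cH\otimes\mathbb F$. The construction also makes sense for $n=0$, and by transport of structure $\mathbf u_n=(\gamma^*)^n\mathbf u_0$.

Pairing with $\widetilde Q'$ gives a morphism $\cI'\otimes\cV\to\cO_{Y'}$. We obtain a linear form
\[
\mathbf v:\ \cH\otimes\mathbb F\longrightarrow\Ext^m(\cI,\cO_{Y'})=H^m(Y',\cO_{Y'})\longrightarrow\mathbb F .
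\]
The equality comes from \eqref{eq disjoint}. The last map is the trace of Serre duality, for the invariant volume form on $Y'$.

We now compute $\mathbf v(\mathbf u_n)$. The composite $\cV|_{Y_n}\to\cO_{Y'}[m]$ is supported on the finite transversal intersection $Y_n\cap Y'$, near which both ideals are trivial. So the image of $\mathbf u_n$ in $H^m(Y',\cO_{Y'})$ is a sum of local classes. At each point, the local class is $\langle\widetilde P_n,\widetilde Q'\rangle$ times the Koszul class of the equations $z\circ\gamma^n=0$. Its trace is the residue symbol, that is, the value of $\langle\widetilde P_n,\widetilde Q'\rangle$ divided by the Jacobian of these equations on $Y'$ (see \cite[Chapter III]{Ha}). This Jacobian is $c_n^m$. By \eqref{eq inter},
\begin{equation}\label{eq matrix}
\mathbf v\big((\gamma^*)^n\mathbf u_0\big)=\pm\,c_n^{-m}\,\bar c_n^{\,2me}\,T_n(s)\qquad(n\ne0),
\end{equation}
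again with a fixed sign.

\smallskip
Step 5. \emph{Taylor coefficients at $\xi$.}
Choose non-zero $f,g\in S$ such that $f\mathbf u_0$ is the image of some $\mathbf u\in\cH$, and $g\mathbf v(\cH)\subset S$. Put $J_n=g\cdot(f\circ\gamma^n)$. By semilinearity, $J_n$ times the left side of \eqref{eq matrix} equals $g\mathbf v((\gamma^*)^n\mathbf u)\in S$.

For each $r$, the operator $\gamma^*$ is a $\C$-linear automorphism of the finite-dimensional space $\cH/\mathfrak m^r\cH$. The form $g\mathbf v$ maps this space to $S/\mathfrak m^r$. So each Taylor coefficient of $g\mathbf v((\gamma^*)^n\mathbf u)$ is an exponential polynomial in $n$. Hence $J_nT_n$ is regular at $\xi$, and its Taylor coefficients are tame.

\smallskip
Step 6. \emph{Returning to $s=\xi$.}
Substitute $s=\xi+\psi_n(\theta,\theta')$, with $\theta,\theta'$ in the Lie algebra of $(E^\natural)^m$. This linear substitution has entries in $\C[\Gamma]$. So $J_nT_n$ still has tame coefficients, and $J_n$ becomes a non-zero power series with coefficients in $\C[\Gamma]$.

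Let $\theta_E\in\C^m$ be the projection of $\theta$ to the Lie algebra of $E^m$. Put $\Delta(\theta)=\prod_i\mu_i(\theta_E)^h$, where $h$ bounds the pole orders of the $f_i$. For a torsion point $t$, expand
\[
\Delta(\theta)P(t+\theta)=\sum_\alpha P_\alpha(t)\theta^\alpha,
\]
and expand $Q$ in the same way. The functions $P_\alpha$ and $Q_\alpha$ are elementary, because $\cA$ is stable under differentiation and the expansions at the origin contribute multiples of $\delta$. We have
\begin{equation}\label{eq expand}
\Delta(\theta)\Delta(\theta')\,T_n(s)=\sum_{\alpha,\beta}D_n(P_\alpha,Q_\beta;\xi)\,\theta^\alpha\theta'^\beta .
\end{equation}

The product of \eqref{eq expand} with $J_n$ has tame coefficients. Order the monomials by degree and then lexicographically, and let $v\in\C[\Gamma]$ be the first non-zero coefficient of $J_n$. Then $v$ times a coefficient of \eqref{eq expand} is a coefficient of the product, minus a $\C[\Gamma]$-linear combination of earlier coefficients of \eqref{eq expand}. By induction along this order, all the coefficients of \eqref{eq expand} are tame.

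Finally, let $\theta^\alpha$ occur in the homogeneous polynomial $\Delta$ with coefficient $c\ne0$. Outside the sets $\{\mu_i(t)+\tau_i=0\}$ we have $P_\alpha=cP$ and $Q_\alpha=cQ$. By Step 1, the difference $D_n(P_\alpha,Q_\alpha;\xi)-c^2D_n(P,Q;\xi)$ is tame. Hence so is $D_n(P,Q;\xi)$.
\end{proof}

\section{Critical multiple Dedekind zeta values}\label{sec values}
Fix an admissible list, and integers $b_{ij}\ge0$ for $i=1,2$ and $1\le j\le w$. Put $b_i=\sum_jb_{ij}$ and $b=b_1+b_2$. For $y\in\C^m$ define
\[
\Phi_i(y)=\prod_{j=1}^w\frac{\overline{\ell_j(y)}^{\,b_{ij}}}{\ell_j(y)^{1+b_{ij}}},\qquad \Phi(y)=\prod_{j=1}^w|\ell_j(y)|^{-1}.
\]
Then $|\Phi_i|=\Phi$, and
\begin{equation}\label{eq homog}
\Phi_i(ry)=r^{-w}(\bar r/r)^{b_i}\Phi_i(y)\qquad(r\in\C^\times).
\end{equation}

\subsection{A limit formula}
Let $L$ and $\gamma$ be as in Section \ref{sec tools}, and assume that $(\bar\lambda/\lambda)^{b_1-b_2}=1$. Let $\xi\in(\Q L^2)^m$ be fixed by $\gamma$ modulo $L^{2m}$. Define
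\begin{equation}\label{eq W}
W=\psum_{x\in(\xi+L^{2m})/\gamma^\Z}\Phi_1(z_1x)\,\Phi_2(z_2x).
\end{equation}
The forms $z_1,z_2$ are injective on $\Q L^2$, by the proof of Lemma \ref{lem box}. So $z_1x$ and $z_2x$ are non-degenerate vectors in $\C^m$.

Put $e_2=\frac12(\wp-e_1^2)-s_2\in\cA$. As $t\to0$ in $E$,
\[
e_1(t)=t^{-1}+O(|t|),\qquad e_2(t)=\bar t/(At)+O(|t|^2).
\]
Define $P_i(t)=\prod_je_1(\ell_jt)\,e_2(\ell_jt)^{b_{ij}}$. Then
\begin{equation}\label{eq near0}
P_i(t)=A^{-b_i}\Phi_i(t)\,(1+o(1))\qquad(t\to0).
\end{equation}
The next Lemma compares the other singularities of $P_i$ with the one at the origin.

\begin{lemma}\label{lem lift}
There are an integer $N\ge1$ and a map $t\mapsto\hat t$ from $E^m$ to $\C^m$, with $\hat t\equiv t \bmod N^{-1}L^m$, such that

(a) $|P_i(t)|\ll\Phi(\hat t)$;

(b) for $t$ near $0$, the vector $\hat t$ is the representative of $t$ near $0$;

(c) $P_i(t)=o(\Phi(\hat t))$ when $\hat t\to0$ with $\hat t\not\equiv t\bmod L^m$.
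\end{lemma}
\begin{proof}
For a set $I$ of indices, write $\ell_I=(\ell_j)_{j\in I}$. Choose $N$ so that $\ell_I(\C^m)\cap L^I\subset\ell_I(N^{-1}L^m)$ for all $I$. Given $t_0\in E^m$, let $I=\{j\mid\ell_j(t_0)=0\}$. By the choice of $N$, there is $\hat t_0\equiv t_0\bmod N^{-1}L^m$ with $\ell_I(\hat t_0)=0$. For $t_0=0$, take $\hat t_0=0$. On a small ball around $t_0$, put $\hat t=\hat t_0+(t-t_0)$. There
\[
|P_i(t)|\ll\prod_{j\in I}|\ell_j(\hat t)|^{-1}=\Phi(\hat t)\prod_{j\notin I}|\ell_j(\hat t)|.
\]
If $\hat t_0\ne0$, take the ball so small that $\hat t$ stays away from $0$. If $\hat t_0=0$ and $t_0\ne0$, then some $j$ is not in $I$, since the forms generate. So the last product tends to $0$ with $\hat t$. Cover $E^m$ by finitely many balls, beginning with the one around $0$, and use for each $t$ the first ball that contains it.
\end{proof}

Put $P_i^*(t)=0$ if $Nt$ lies in the image in $E^m$ of some $V_{I,J}\otimes\C$, and $P^*_i(t)=P_i(t)$ otherwise. These images are closed subgroups cut out by integral linear forms, so $P_i^*$ is elementary. Put
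\[
D_n=D_n(P_2^*,P_1^*;\xi),\qquad
\rho_n=\lambda^{nw}\,c_n^{-2w}\,(\bar c_n/c_n)^{b}\,(\lambda/\bar\lambda)^{nb_1}.
\]

\begin{theorem}[Limit formula]\label{thm limit}
The series \eqref{eq W} converges absolutely, and
\[
A^{-b}\,W=\lim_{n\to+\infty}\frac{\rho_nD_n}{n}.
\]
\end{theorem}
\begin{proof}
Choose $\Lambda=N_0^{-1}L^2$ with $\xi+N^{-1}L^{2m}\subset\Lambda^m$. To a non-zero term $(t,t')$ of $D_n$, attach $x=\psi_n(\hat t,\hat t')\in\Lambda^m$. Then
\[
\hat t=z(x)/c_n,\qquad \hat t'=z(\gamma^nx)/c_n .
\]
So each $x$ comes from at most $N^{4m}$ terms. By the definition of $P_i^*$, both $\hat t$ and $\hat t'$ are non-degenerate. Hence $x\in\cX_n$. Lemma \ref{lem lift}(a) gives
\begin{equation}\label{eq dom}
|\rho_nP_2(t)P_1(t')|\ll\prod_j\nu_n(\ell_jx)^{-1}\ll1 .
\end{equation}

Step 1. \emph{One orbit.}
Fix a non-degenerate $x\in\Lambda^m$, and put $x_k=\gamma^{-k}x$. Then
\begin{equation}\label{eq orbit}
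\psi_n^{-1}(x_k)=c_n^{-1}\big(\lambda^kz_2x+\lambda^{-k}z_1x,\ \ \lambda^{n-k}z_1x+\lambda^{k-n}z_2x\big).
\end{equation}
Let $k$ and $n-k$ tend to $+\infty$. Both vectors in \eqref{eq orbit} tend to $0$, and their directions tend to the non-degenerate directions $z_2x$ and $z_1x$. So eventually $P_i^*=P_i$ at these vectors and $x_k\in\cX_n$. Moreover,
\begin{equation}\label{eq abs}
\prod_j\nu_n(\ell_jx_k)^{-1}\longrightarrow\Phi(z_1x)\Phi(z_2x).
\end{equation}

Suppose that $x\in\xi+L^{2m}$. Then the image of \eqref{eq orbit} in $E^m\times E^m$ is a term of $D_n$, and by Lemma \ref{lem lift}(b) it is attached to $x_k$. By \eqref{eq homog} and \eqref{eq near0}, this term times $\rho_n$ tends to $A^{-b}\Phi_1(z_1x)\Phi_2(z_2x)$. Every other term attached to $x_k$ has $\hat t\not\equiv t$ or $\hat t'\not\equiv t'$ modulo $L^m$, so it contributes $o(1)$ by Lemma \ref{lem lift}(c). If $x\notin\xi+L^{2m}$, all terms attached to $x_k$ are of this second kind.

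There is a constant $C$, depending on $x$, such that $\nu_n(\ell_jx_k)\gg|\lambda|^{-2k}$ for $k<-C$, and $\nu_n(\ell_jx_k)\gg|\lambda|^{2(k-n)}$ for $k>n+C$. By \eqref{eq dom}, the $k$ outside $[0,n]$ contribute $O(1)$ in total, and each $k$ inside contributes $O(1)$. So the contribution of the orbit of $x$ to $\rho_nD_n/n$ tends to $A^{-b}\Phi_1(z_1x)\Phi_2(z_2x)$ if $x\in\xi+L^{2m}$, and to $0$ otherwise.

Step 2. \emph{All orbits.}
By \eqref{eq abs} and Proposition \ref{prop tail} with $T=\kappa^2$, the sums of $\Phi(z_1x)\Phi(z_2x)$ over finite sets of non-degenerate orbits in $\Lambda^m$ are uniformly bounded. This proves absolute convergence.

Fix $T$. If $x\in\cX_n$ and $H_n(x)\le T$, then $\Phi(z_1x)\Phi(z_2x)\gg T^{-2w}$, by Lemma \ref{lem box}(b). So all such $x$ lie in a finite set of orbits that does not depend on $n$. For any finite set of orbits containing this one, the remaining orbits contribute $O(T^{-1/2})$ to $\rho_nD_n/n$, by \eqref{eq dom} and Proposition \ref{prop tail}. Together with Step 1, this proves the formula.
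\end{proof}

\subsection{Algebraicity}
\begin{theorem}\label{thm lattice}
(a) If $E$ has complex multiplication and $g_2,g_3\in\Qb$, then $A^{-b}W\in\Qb$.

(b) Let $E$ be arbitrary, and assume that $\gamma\in SL_2(\Z)$ and $b=0$. Let $k$ be the field generated over $\Q$ by $g_2,g_3$ and by the values of $\wp,\wp'$ at the non-zero components of $\xi\in E^{2m}$. Then $W\in(\lambda-\lambda^{-1})\,k$.
\end{theorem}
\begin{proof}
If $t\in E$ has order $r>1$, then
\[
r\,e_1(t)=(r+1)\zeta(t)-\zeta((r+1)t).
\]
The right side is a rational multiple of the logarithmic derivative of a division polynomial. Thus $e_1(t)$ is a rational expression over $\Q(g_2,g_3)$ in $\wp(t)$ and $\wp'(t)$, which depends only on $r$.

(a) Here $s_2$ is algebraic \cite{We}. So $\rho_nD_n\in\Qb$, and this sequence is tame by Theorem \ref{thm tame}. By Theorem \ref{thm limit} and Lemma \ref{lem limit}(a), the number $A^{-b}W$ is fixed by $\mathrm{Aut}(\C/\Qb)$. Hence it is algebraic.

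(b) An automorphism $\iota$ of $\C$ over $k$ permutes the terms of $D_n$. So the tame sequence
\[
a_n=(\lambda^n+\lambda^{-n})^w\,c_n^{-2w}\,D_n
\]
lies in $k$. Theorem \ref{thm limit} gives $a_n/n\to W$ as $n\to+\infty$. Replacing $\gamma$ by $\gamma^{-1}$ interchanges $z_1$ and $z_2$. This does not change $W$, since $\Phi_1=\Phi_2$. Hence $a_n/n\to-W$ as $n\to-\infty$.

By Lemma \ref{lem limit}, we have $\iota(W)=\pm W$ according as $\iota(\lambda)=\lambda^{\pm1}$. So $W/(\lambda-\lambda^{-1})$ is fixed by $\mathrm{Aut}(\C/k)$. As $k$ is countable, it is the fixed field of this group.
\end{proof}

\subsection{Number fields}
Critical Hecke characters exist only for totally real fields and for fields that contain a CM field (see \cite{KS}). In unit rank one, this leaves the following fields $K$, with embeddings $\sigma_1,\sigma_2:K\to\C$.
\begin{itemize}
\item[(R)] $K$ is real quadratic, with its two embeddings.
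\item[(I)] $K$ is a quadratic extension of an imaginary quadratic field $K_0\subset\C$, with its two embeddings over $K_0$.
\item[(C)] $K$ is a quartic CM field, with a CM type.
\end{itemize}
In cases (I) and (C), the abelian surface $\C^2/(\sigma_1,\sigma_2)(\cO_K)$ has a model over $\Qb$. The periods $\Omega_1,\Omega_2\in\C^\times/\Qb^\times$ are defined by requiring $\Omega_i\,dt_i$ to be rational over $\Qb$, where $t_1,t_2$ are the coordinates on $\C^2$.

A \emph{test function} on a finite-dimensional $\Q$-vector space is a $\Qb$-linear combination of characteristic functions of cosets of lattices of full rank.

\begin{definition}\label{def zeta}
Let $\phi$ be a test function on $K^m$. Let $U\subset\cO_K^\times$ be a subgroup of finite index that preserves both $\phi(x)$ and $\Phi_1(\sigma_1x)\Phi_2(\sigma_2x)$. The \emph{critical multiple Dedekind zeta value} of these data is
\[
\zeta_K(\Phi_1,\Phi_2;\phi)=\psum_{x\in K^m/U}\phi(x)\,\Phi_1(\sigma_1x)\,\Phi_2(\sigma_2x).
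\]
\end{definition}
Such a group $U$ exists in cases (R) and (C), and in case (I) when $b_1=b_2$. Changing it multiplies the value by a rational number.

A form $\ell$ that occurs $k$ times contributes the factor $\prod_i\overline{\sigma_i(\alpha)}^{\,p_i}\sigma_i(\alpha)^{-k-p_i}$ at $\alpha=\ell(x)$, with any $p_1,p_2\ge0$. This is the general shape of a critical infinity type with CM type $\{\sigma_1,\sigma_2\}$. By Example 4, in cases (I) and (C) we may attach to each form any such character whose own $L$-series converges absolutely. The finite parts of the characters are absorbed in $\phi$.

\begin{theorem}\label{thm main}
In cases (I) and (C) the series converges absolutely, and
\[
\zeta_K(\Phi_1,\Phi_2;\phi)\in\Qb\cdot\pi^{-b}\,\Omega_1^{\,w+2b_1}\,\Omega_2^{\,w+2b_2}.
\]
\end{theorem}
\begin{proof}[Proof in case (I)]
Take $L=\Omega\cO_{K_0}$ with $g_2,g_3$ algebraic. The abelian surface is isogenous to $E^2$, so we may take $\Omega_1=\Omega_2=\Omega$. Choose a $K_0$-linear isomorphism $K\cong\Q L^2$ such that $\phi$ is constant on the cosets of $L^{2m}$. It is non-zero on finitely many of them.

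Choose $\varepsilon\in U$ of relative norm one with $|\sigma_1(\varepsilon)|>1$. A suitable power of $\varepsilon$ acts by a matrix $\gamma$ as in Section \ref{sec tools} that fixes these cosets. The invariance under $U$ gives $(\bar\lambda/\lambda)^{b_1-b_2}=1$. On $K$, the form $z_i$ is a non-zero algebraic multiple of $\Omega\sigma_i$.

By \eqref{eq homog}, the zeta value is $\Omega^{2w}(\Omega/\bar\Omega)^b$ times a $\Qb$-linear combination of series \eqref{eq W}. Since $A\in\Qb\,\Omega\bar\Omega/\pi$, Theorem \ref{thm lattice}(a) gives the claim.
\end{proof}
Case (C) is proved in Subsection \ref{subsec CM}, and case (R) is treated in Corollary \ref{cor real}.

\section{Hilbert modular forms and special values}\label{sec special}
\subsection{Applications to multiple Eisenstein series}
Let $F$ be a real quadratic field of discriminant $D$. Write $\alpha_1,\alpha_2$ for the two conjugates of an element or vector $\alpha$. Let $\phi$ be a test function on $F^m\times F^m=(F^2)^m$. Let $U$ be a group of totally positive units, of finite index, that preserves $\phi$. For $\tau_1,\tau_2$ in the upper half-plane, with imaginary parts $y_1,y_2$, define the \emph{multiple Eisenstein series}
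\[
G(\tau)=y_1^{-b_1}y_2^{-b_2}\psum_{(p,q)\in(F^m\times F^m)/U}\phi(p,q)\,\Phi_1(p_1\tau_1+q_1)\,\Phi_2(p_2\tau_2+q_2).
\]
Unlike the series of \cite{GKZ} and \cite{H1}, it involves no ordering and no cones.

Let $K$ be a CM extension of $F$, and let $\tau_i=\sigma_i(\tau)$ with $\tau\in K$. Identifying $(p,q)$ with $p\tau+q\in K^m$, we get
\begin{equation}\label{eq CM}
G(\tau)=y_1^{-b_1}y_2^{-b_2}\,\zeta_K(\Phi_1,\Phi_2;\phi),\qquad y_1,y_2\in\Qb .
\end{equation}
Taking $K=F(\sqrt{-1})$ and using case (I), we see that $G$ converges absolutely at one point. For real $r,r'$, the size of $r\tau_i+r'$ changes by a bounded factor when $\tau$ varies in a compact set. So the convergence is absolute and locally uniform everywhere.

By \eqref{eq homog}, the function $G$ has weight $(w+2b_1,w+2b_2)$ for a congruence subgroup of $SL_2(F)$ that preserves $\phi$. For real $r,r'$ we have
\[
\frac{r\bar\tau_i+r'}{y_i(r\tau_i+r')}=\frac1{y_i}-\frac{2\sqrt{-1}\,r}{r\tau_i+r'},
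\]
and the last term is bounded by $2/y_i$. So $G$ is a polynomial in $1/y_1,1/y_2$ with holomorphic coefficients. In other words, it is a nearly holomorphic Hilbert modular form. It is holomorphic if $b=0$.

\begin{theorem}\label{thm Hilbert}
Let $b=0$. Let $\mathfrak a$ be a fractional ideal, and let $\phi$ be the characteristic function of a coset of $\mathfrak a^{2m}$ in $(N^{-1}\mathfrak a)^{2m}$, for some $N\geq1$. Then $G$ is a holomorphic Hilbert modular form of weight $(w,w)$, and all its Fourier coefficients lie in
\[
\sqrt D\,\pi^{2w}\,\Q(e^{2\pi i/N}).
\]
For $N=1$, the form $G/(\sqrt D\,\pi^{2w})$ is modular for $SL_2(\cO_F)$ and has rational coefficients.
\end{theorem}
Here $\mathfrak a^{2m}$ denotes a Cartesian power.

\begin{proof}
As in Siegel's method \cite{Si}, we restrict to modular curves. Let $\mu\in\cO_F$ be totally positive, of norm $M$. For $\omega$ in the upper half-plane, put
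\[
h_\mu(\omega)=\frac{G(\mu_1\omega,\mu_2\omega)}{\sqrt D\,\pi^{2w}},\qquad L=2\pi i(\Z M\omega+\Z).
\]

Step 1. \emph{The values of $h_\mu$.}
A $\Z$-basis of $\mathfrak a$ identifies $\mathfrak a\otimes\C$ with $\C^2$. Since $M\mathfrak a\subset\mu\mathfrak a$, the vectors $2\pi i(\mu p\,\omega+q)$ with $\phi(p,q)=1$ fill finitely many cosets $\xi+L^{2m}$. The components of these $\xi$ have the form $2\pi i(r\omega+r')/N$, with integers $r,r'$ that do not depend on $\omega$.

A suitable element of $U$ acts by a matrix $\gamma\in SL_2(\Z)$ that fixes these cosets. Then $\lambda-\lambda^{-1}\in\Q\sqrt D$. The form
\[
z_1z_2=-\frac{(z\circ\gamma-\lambda^{-1}z)(z\circ\gamma-\lambda z)}{(\lambda-\lambda^{-1})^2}
\]
has rational coefficients, so it is a rational multiple of the norm form.

Theorem \ref{thm lattice}(b) now gives $h_\mu(\omega)\in\Q(f_1(\omega),\dots,f_l(\omega))$. Here the $f_i$ are $g_2$, $g_3$ and the values of $\wp,\wp'$ at the non-zero components of the $\xi$. By the usual expansions of the Weierstrass functions, the $f_i$ are power series in $e^{2\pi i\omega/N}$ with coefficients in $k_N=\Q(e^{2\pi i/N})$.

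Step 2. \emph{The coefficients of $h_\mu$.}
For each $\omega$ there are polynomials $\Pi,\Pi'$ over $\Q$ with
\[
\Pi'(f(\omega))\,h_\mu(\omega)=\Pi(f(\omega)),\qquad \Pi'(f(\omega))\ne0 .
\]
There are only countably many pairs of polynomials. So one pair works for uncountably many $\omega$, and for this pair the equation holds identically. Hence the Fourier coefficients of $h_\mu$ lie in $k_N$.

Step 3. \emph{The coefficients of $G$.}
By Koecher's principle,
\[
G(\tau)=\sqrt D\,\pi^{2w}\sum_\nu a(\nu)\,e^{2\pi i(\nu_1\tau_1+\nu_2\tau_2)},
\]
where $\nu$ is zero or a totally positive element of a fixed lattice in $F$. By Step 2, the sum of the $a(\nu)$ with a given value of $\mathrm{Tr}(\mu\nu)$ lies in $k_N$.

Fix $\nu$, and consider the $\mu$ with $1\le\mu_1/\mu_2\le2$. Every $\nu'$ with $\mathrm{Tr}(\mu\nu')=\mathrm{Tr}(\mu\nu)$ satisfies $\mathrm{Tr}\,\nu'\le2\,\mathrm{Tr}\,\nu$, so it lies in a fixed finite set. Each $\nu'\ne\nu$ in this set occurs for at most one ratio $\mu_1/\mu_2$. Choosing $\mu$ with a different ratio shows that $a(\nu)\in k_N$.
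\end{proof}

\begin{corollary}\label{cor real}
For $x_0\in(N^{-1}\mathfrak a)^m$, and a group $U$ of totally positive units of finite index that preserves $x_0+\mathfrak a^m$,
\[
\psum_{x\in(x_0+\mathfrak a^m)/U}\ \prod_{j=1}^w\frac1{\Nm(\ell_j(x))}\ \in\ \sqrt D\,\pi^{2w}\,\Q(e^{2\pi i/N}).
\]
\end{corollary}
\begin{proof}
Take the coset of $(0,x_0)$, and let $\tau=(iy,iy)$ with $y\to\infty$. The terms with $p\ne0$ decrease to $0$ in absolute value. By dominated convergence, the constant term of $G$ is the sum of the terms with $p=0$.
\end{proof}

\begin{corollary}\label{cor abc}
For every real quadratic field $F$ and every $k\ge1$, the value $Z_F(2k)$ of the series of Example 1 is rational.
\end{corollary}
\begin{proof}
Take each of $x_1,x_2,x_1+x_2$ with multiplicity $2k$, and let $\mathfrak a$ run over representatives of the ideal classes. For a fixed ratio $\alpha/(\alpha+\beta)$, the pairs $(\alpha,\beta)\in\mathfrak a\times\mathfrak a$ modulo units correspond bijectively to the integral ideals $(\alpha\cO_F+\beta\cO_F)\mathfrak a^{-1}$. Therefore
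\[
\zeta_F(6k)\,Z_F(2k)=\sum_{\mathfrak a}\Nm(\mathfrak a)^{6k}\psum_{(\alpha,\beta)\in(\mathfrak a\times\mathfrak a)/\cO_F^\times}\Nm(\alpha\beta(\alpha+\beta))^{-2k}.
\]
The right side lies in $\Q\sqrt D\,\pi^{12k}$ by Corollary \ref{cor real}. So does $\zeta_F(6k)\neq0$, by the case $m=1$.
\end{proof}

\subsection{Quartic CM fields}\label{subsec CM}
Call a nearly holomorphic Hilbert modular form $f$ of weight $(k_1,k_2)$ \emph{arithmetic} if
\[
f(\tau)\in\Qb\,(\Omega_1/\pi)^{k_1}(\Omega_2/\pi)^{k_2}
\]
at every CM point $\tau$, where $\Omega_1,\Omega_2$ are the periods of the CM type of $\tau$. We need the following theorem of Shimura.

\begin{theorem}[{\cite{S1}, \cite[Section 14]{S2}}]\label{thm Shimura}
Every nearly holomorphic Hilbert modular form for a congruence subgroup is a $\C$-linear combination of arithmetic ones of the same weight.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm main} in case (C)]
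Let $F$ be the real quadratic subfield of $K$. Choose $\tau\in K$ such that $\sigma_1(\tau)$ and $\sigma_2(\tau)$ lie in the upper half-plane. We may assume that $U$ consists of totally positive units of $F$. By \eqref{eq CM}, it suffices to show that $\pi^{-2w-b}G$ is arithmetic.

By Theorem \ref{thm Shimura}, we can write $\pi^{-2w-b}G=\sum_{r=1}^la_rf_r$, with linearly independent arithmetic forms $f_r$. Consider the points $(\sigma_1(\tau'),\sigma_2(\tau'))$ with $\tau'\in F(\sqrt{-1})$, where now $\sigma_1,\sigma_2$ are the two embeddings over $\Q(\sqrt{-1})$. They are dense in the product of the two half-planes. So we can choose $l$ of them at which the matrix of values of the $f_r$ is invertible.

At these points, divide all values by $(\Omega_1/\pi)^{w+2b_1}(\Omega_2/\pi)^{w+2b_2}$. The values of the $f_r$ become algebraic by definition. The values of $\pi^{-2w-b}G$ become algebraic by \eqref{eq CM} and case (I). Hence all the $a_r$ are algebraic.
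\end{proof}

\subsection{Final remarks}
By Theorem \ref{thm main} and Corollary \ref{cor real}, every number of Definition \ref{def zeta} is a period, up to the factor $\pi^{-b}$. This confirms the expectation of \cite{H1} for critical, cone-independent sums in unit rank one, and it identifies the period. The results have three limitations.

\begin{enumerate}
\item We say nothing about a sum over a single product of cones, which is the literal subject of the period conjecture in \cite{H1}. We also do not treat non-critical sums, such as those with sign conditions at the real places.
\item The linear forms have rational coefficients. This lets us use the same arrangement on both factors of $E^m\times E^m$.
\item Unit rank one is used in an essential way. In degree $d$ over $\Q$ or over $K_0$, the corresponding Dedekind sum has $d$ factors instead of two. It is then no longer a pairing of one cohomology class with one linear form. We do not know whether $Z_F(2)$ is rational for any cubic field $F$.
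\end{enumerate}

\end{document}
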